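\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\imun}{\sqrt{-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}

\title{On spectral positivity of Schur forms\\ and local Fulton-Lazarsfeld inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Griffiths asked whether the Schur forms of a Griffiths positive vector bundle are pointwise positive, and Du recently showed that they need not be. We prove that, in every rank and dimension, they are positive in the spectral sense: the density of a Schur form becomes a positive operator after adding a multiple of the Laplacian. This holds on every manifold admitting a complete Kähler metric, and the multiple depends only on the rank, the dimension and the pinching of the bundle. The same method extends the Fulton-Lazarsfeld inequalities for ample vector bundles to transcendental holomorphic maps and their Ahlfors currents.

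We then return to the pointwise problem. Under bounds on the Taylor coefficients of the metric, a Schur form of top degree becomes pointwise positive after adding the differential of a universal polynomial in the covariant derivatives of the curvature.

\tableofcontents

\section{Introduction}

This paper studies to what extent the positivity of the Chern numbers of a positive vector bundle is a local phenomenon.

Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold $X$ of dimension $n$. Let $R^E$ be its Chern curvature, and put $\Theta(E):=\frac{\imun}{2\pi}R^E$. For a $(1,1)$-form $\Theta$ with values in Hermitian endomorphisms, define $c_j(\Theta)$ by $\det({\rm Id}+t\Theta)=\sum c_j(\Theta)t^j$. Inequalities between such forms are always meant in the sense of Griffiths, and a real $(1,1)$-form is identified with its product with ${\rm Id}$. Let $\Lambda(k,r)$ be the set of sequences $r\geq a_1\geq\dots\geq a_k\geq0$ of integers with sum $k$. The \emph{Schur form} attached to $a\in\Lambda(k,r)$ is
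\begin{equation}
P_a(\Theta):=\det\big(c_{a_i-i+j}(\Theta)\big)_{i,j=1}^k,\qquad P_a(E,h):=P_a(\Theta(E)).
\end{equation}

For $E$ ample over a projective manifold, Bloch-Gieseker \cite{BG} proved that $\int_Xc_n(E)>0$ if $r\ge n$, and Fulton-Lazarsfeld \cite{FL} proved that $\int_XP_a(E,h)>0$ for all $a\in\Lambda(n,r)$. Demailly-Peternell-Schneider \cite{DPS} obtained the non-strict inequalities for nef bundles on compact Kähler manifolds. Griffiths \cite[p.~247]{Gr} had proposed a local explanation for such inequalities. In the formulation of Finski \cite{Fi}, he asked whether the Schur forms of a Griffiths positive bundle are weakly positive at every point.

Finski \cite{Fi} proved this for Nakano and dual Nakano positive bundles. For Griffiths positive bundles, the answer is negative: for each $n\geq9$, Du \cite{Du} constructed a Griffiths positive metric on $\mathcal O_{\PP^n}(1)^{\oplus n}$ whose top Chern form is negative on an open set. Our main result says that the expected inequality holds for all Griffiths non-negative bundles, up to an arbitrarily small error, once a gradient term is allowed. For a non-negative $(1,1)$-form $\omega$ and a real function $\chi\in\mathcal C_c^\infty(X)$, put
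\begin{equation}
\En_\omega(\chi):=\int_X\imun\,\partial\chi\wedge\overline\partial\chi\wedge\omega^{n-1}.
\end{equation}

\begin{thm}\label{thm_main}
For any $n,r\geq1$, there is a constant $A=A(n,r)$ with the following property. Let $(E,h)$ be a Griffiths non-negative vector bundle of rank $r$ over an $n$-dimensional complex manifold $X$ which admits a complete Kähler metric, and let $\omega:=c_1(E,h)$. Then for any $a\in\Lambda(n,r)$, $\epsilon\in(0,1]$ and $\chi\in\mathcal C_c^\infty(X)$,
\begin{equation}\label{eq_main}
\int_X\chi^2P_a(E,h)\geq-\epsilon\int_X\chi^2\omega^n-\exp(A\epsilon^{-A})\,\En_\omega(\chi).
\end{equation}
If, moreover, $\Theta(E)\geq\delta\omega$ for some $\delta\in(0,\frac1{2r}]$, then
\begin{equation}\label{eq_strict}
\int_X\chi^2P_a(E,h)\geq\frac{\delta^n}{2}\int_X\chi^2\omega^n-\exp(A\delta^{-A})\,\En_\omega(\chi).
\end{equation}
\end{thm}

\begin{rem}
a) The complete metric need not be related to $\omega$, so $X$ may be a ball or any Stein manifold. No bound is assumed on the derivatives of $R^E$ or on the curvature of $\omega$.

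b) For Schur forms of degree $k<n$, the theorem applies to every Stein or compact submanifold of dimension $k$, with constants independent of the submanifold. Without the gradient term, the resulting inequalities would be equivalent to weak non-negativity. By Du's example, this term cannot be removed.

c) For $X$ compact and $\chi=1$, we recover the Fulton-Lazarsfeld inequalities. In particular, by \cite{FL}, only non-negative combinations of Schur polynomials can satisfy inequalities of the form (\ref{eq_main}) for all $\epsilon$.
\end{rem}

Thus a region where a Schur form of a pinched bundle is negative has its first Dirichlet eigenvalue bounded below by a constant depending only on $n,r,\delta$. Here are two further consequences.

\begin{cor}\label{cor_main}
Let $a\in\Lambda(n,r)$.

a) Let $X$ be compact, and let $(E,h)$ be Griffiths positive with $\Theta(E)\geq\delta\omega$ as above. Let $\Delta\geq0$ be the Laplacian of $\omega$. For $s>0$, the function $e^{-s\Delta}(P_a(E,h)/\omega^n)$ is greater than $\delta^n/4$ outside a set of relative volume at most $C(n,r,\delta)s^{-1/2}$.

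b) Let $r=n$, and let $X$ be a complete Kähler manifold of finite volume with bounded non-positive bisectional curvature. Then the integral of the Schur form $P_a$ of $T^*X$ is non-negative. In particular, $(-1)^n$ times the Gauss-Bonnet integral of $X$ is non-negative.
\end{cor}

An ample bundle need not carry a Griffiths non-negative metric, see Du-Xie \cite{DX}. Our method nevertheless applies to all ample bundles.

\begin{thm}\label{thm_ample}
Let $E$ be an ample vector bundle of rank $r$ over a projective manifold $M$ with a Kähler form $\omega$. Let $a\in\Lambda(n,r)$, and let $\gamma$ be a smooth real closed form representing the Schur class $P_a(E)$. There are $c,C>0$ such that for any $n$-dimensional $X$ admitting a complete Kähler metric, any holomorphic $f:X\to M$ and any $\chi\in\mathcal C_c^\infty(X)$,
\begin{equation}
\int_X\chi^2f^*\gamma\geq c\int_X\chi^2f^*\omega^n-C\,\En_{f^*\omega}(\chi).
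\end{equation}
\end{thm}

Consider a sequence $(X_j,f_j,\chi_j)$ with $\int\chi_j^2f_j^*\omega^n=1$ and $\En_{f_j^*\omega}(\chi_j)\to0$. Any limit $T$ of the currents $(f_j)_*(\chi_j^2)$ is closed, by (\ref{eq_cs}) below. These are Ahlfors currents defined with smooth cut-offs, cf. de Thélin \cite{dT}. Theorem \ref{thm_ample} gives $\{T\}\cdot P_a(E)\geq c$ for all of them.

Let us compare these results with earlier work. Under Griffiths positivity, pointwise inequalities were proved by Griffiths \cite{Gr} for $c_2$, by Guler \cite{Gu} for Segre forms, by Diverio-Fagioli \cite{DF} for pushforwards from flag bundles, and by Wan \cite{Wan} for $c_3$. The numerical results, including the recent Hodge-Riemann refinements \cite{LS,LZ}, rely on the cohomology of a compact manifold.

The outline of our proof is that of \cite{BG,FL}. One reduces to a top Chern class by the formula of Kempf-Laksov \cite{KL}, shows by the hard Lefschetz theorem that it does not vanish, and determines its sign by twisting. The first step was carried out for differential forms in \cite{Fi}. The use of Lefschetz operators on complete manifolds goes back to Gromov \cite{Gro}; see Deninger-Singhof \cite{DS} for foliations. The new ingredients are an estimate for approximate ground states of a Schrödinger operator, which replaces the non-vanishing, and an iteration in the coefficient of the Laplacian, which replaces the intermediate value theorem.

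The second part of the paper concerns pointwise statements. A form attached to all Griffiths positive bundles of rank $r$ in dimension $n$ is called \emph{universal} if its components in unitary frames are fixed polynomials in the components of $R^E$, of the curvature of the Kähler metric $\omega=c_1(E,h)$, and of their covariant derivatives. We call $(E,h)$ \emph{$(B,N)$-bounded} at $x$ if, in some holomorphic frame and some holomorphic coordinates centered at $x$, the following holds: $h(0)={\rm Id}$, the Taylor coefficients of $h$ of order $j\leq N$ have norm at most $B^j$, and $\langle R^E_0(v,\overline v)e,e\rangle\geq|v|^2|e|^2$ for the Euclidean norms. A real-analytic Griffiths positive metric over a compact manifold has this property at all points, for some $B$ and all $N$.

\begin{thm}\label{thm_point}
For any $n,r,B$ and $a\in\Lambda(n,r)$, there are $N\in\mathbb N$, $c>0$ and a universal $(2n-1)$-form $\eta$ such that
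\begin{equation}
P_a(E,h)+d\eta\geq c\cdot c_1(E,h)^n
\end{equation}
at every point where $(E,h)$ is $(B,N)$-bounded.
\end{thm}

No global hypothesis is made here. So the Fulton-Lazarsfeld inequalities for Griffiths positive bundles do come from pointwise inequalities, but these involve derivatives of the curvature. Du's example and the next statement show that $\eta$ must in general depend on $B$.

\begin{prop}\label{prop_rigid}
If a universal form $\eta$ satisfies $P_a(E,h)+d\eta\geq0$ for all Griffiths positive bundles of rank $r$ in dimension $n$, then $d\eta=0$.
\end{prop}

We do not determine the smallest rank in which a Schur form can be negative, and we do not know the optimal constants in Theorem \ref{thm_main}.

Section \ref{sect_lef} contains the analytic part of the argument. Theorems \ref{thm_main}, \ref{thm_ample} and Corollary \ref{cor_main} are proved in Section \ref{sect_schur}, and Theorem \ref{thm_point} and Proposition \ref{prop_rigid} in Section \ref{sect_point}.

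\textbf{Notation.} Scalar forms and functions are real, $\|\cdot\|$ is the $L^2$-norm, and $\Delta=dd^*+d^*d$. Pullbacks are often omitted. The letter $A$ denotes constants depending only on ranks and dimensions, which may change from line to line.

\section{Positivity of Schrödinger operators through Lefschetz theory}\label{sect_lef}

In this section we give a criterion for an operator $C\Delta+g$ to be non-negative. Fix a complete Kähler manifold $(W,\kappa)$ of dimension $m$ with volume form $dv=\kappa^m/m!$, and a holomorphic $\PP^{m-1}$-bundle $\pi:Y\to W$.

\begin{defn}\label{def_adm}
Let $K\geq2$. A smooth function $g$ on $W$ is \emph{$K$-admissible} if $|g|\leq K$ and there are a Kähler form $\xi$, a closed $(2m-2)$-form $\alpha$ and a $(2m-1)$-form $\tau$ on $Y$ such that
\begin{gather}
\xi\wedge\alpha=\pi^*(g\,dv)+d\tau,\qquad\pi_*\alpha=(-1)^{m-1},\label{eq_adm1}\\
\pi^*\kappa\leq K\xi,\qquad\pi_*(\xi^{2m-1})\leq K\,dv,\qquad|\alpha|_\xi\leq K,\qquad|\tau|_\xi\leq K.\label{eq_adm2}
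\end{gather}
\end{defn}

\begin{thm}\label{thm_schr}
Let $g_t$, $t\in[t_0,T]$, be $K$-admissible functions, with $T-t_0\leq K$, $|g_t-g_{t'}|\leq K|t-t'|$ and $g_T\geq0$. Then for any $\psi\in\mathcal C_c^\infty(W)$,
\begin{equation}
\int_Wg_{t_0}\psi^2\,dv+\exp(K^A)\,\|d\psi\|^2\geq0.
\end{equation}
\end{thm}

Since $\pi$ is proper and $\pi^*\kappa\leq K\xi$, the metric $\xi$ is complete. By \cite{Ch}, the Laplacians of $W$ and $Y$ are essentially self-adjoint on smooth compactly supported forms. This fact and Stokes' formula are the only global input in this section.

\subsection{An estimate for approximate ground states}

\begin{lem}\label{lem_key}
Put $K_1:=K^{m+2}$ and $c:=(4K_1^2)^{-4}$. Let $g$ be $K$-admissible, $C\geq1$, and $\psi\in\mathcal C_c^\infty(W)$, $\|\psi\|=1$. If $\|(C\Delta+g)\psi\|<c$, then $C\|d\psi\|^2\geq c$.
\end{lem}

\begin{proof}
Put $e:=(C\Delta+g)\psi$ and $\ell:=\|d\psi\|$. By (\ref{eq_adm2}), any form $\sigma$ on $W$ satisfies $\|\pi^*\sigma\|\leq K^{m+1/2}\|\sigma\|$. On $Y$, consider the forms $u:=\psi\alpha$ and $b:=\pi^*(\psi\,dv)$. The form $b$ is closed, since $\psi\,dv$ has top degree on $W$. We have
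\begin{equation}\label{eq_ub}
\Big|\int_Yu\wedge b\Big|=1,\qquad\|b\|\leq K_1,\qquad\|du\|\leq K_1\ell.
\end{equation}
Let $L$ be the multiplication by $\xi$. From $g\psi\,dv=e\,dv+C\,d{*}d\psi$ and (\ref{eq_adm1}), we get $Lu=\phi+d\beta$, where
\[
\phi:=\pi^*(e\,dv)-d\psi\wedge\tau,\qquad\beta:=C\,\pi^*({*}d\psi)+\psi\tau.
\]
These forms satisfy
\begin{equation}\label{eq_phibeta}
\|\phi\|\leq K_1(\|e\|+\ell),\qquad\|\beta\|\leq K_1(C\ell+1).
\end{equation}

Fix $\rho>0$. By essential self-adjointness, there are compactly supported $(2m-2)$-forms $w_j$ such that
\begin{equation}\label{eq_uj}
u_j:=\rho^2w_j+dd^*w_j+d^*dw_j\longrightarrow u\quad\text{in }L^2.
\end{equation}
The norms $\rho^2\|w_j\|$ and $\|d^*dw_j\|$ are at most $\|u_j\|$, so they stay bounded. The scalar product of (\ref{eq_uj}) with $d^*dw_j$ gives
\[
\|d^*dw_j\|^2+\rho^2\|dw_j\|^2\leq\|du\|\,\|dw_j\|+o(1),
\]
and hence
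\begin{equation}\label{eq_coex}
\|d^*dw_j\|\leq\frac{\|du\|}{2\rho}+o(1).
\end{equation}

As $\xi$ is Kähler, $L$ commutes with $\Delta$. So $v_j:=Lw_j$ satisfies $(\Delta+\rho^2)v_j\to\phi+d\beta$. The scalar product with $v_j$ gives
\[
\|d^*v_j\|^2+\rho^2\|v_j\|^2\leq\|\phi\|\,\|v_j\|+\|\beta\|\,\|d^*v_j\|+o(1).
\]
Thus $\rho^2\|v_j\|^2\leq\|\phi\|\,\|v_j\|+\|\beta\|^2/4+o(1)$. The degree of $w_j$ is $\dim_{\mathbb C}Y-1$, so $|Lw_j|^2=|w_j|^2+|L^*w_j|^2$ at each point. Therefore
\begin{equation}\label{eq_low}
\rho^2\|w_j\|\leq\rho^2\|v_j\|\leq\|\phi\|+\frac{\rho\|\beta\|}{2}+o(1).
\end{equation}

Now we wedge (\ref{eq_uj}) with $b$ and integrate. The exact term contributes zero, because $b$ is closed. From (\ref{eq_ub}), (\ref{eq_phibeta}), (\ref{eq_coex}) and (\ref{eq_low}), we obtain
\[
1\leq K_1^2\Big(\|e\|+\ell+\frac{\rho(C\ell+1)}{2}+\frac{\ell}{2\rho}\Big).
\]
Taking the infimum over $\rho$, we arrive at
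\[
1\leq K_1^2\Big(\|e\|+\ell+\sqrt{C\ell^2+\ell}\Big).
\]
If both $\|e\|<c$ and $C\ell^2<c$, then $\ell<\sqrt c$, and the right-hand side is smaller than $4K_1^2c^{1/4}=1$. This is a contradiction.
\end{proof}

\subsection{A continuity argument, a proof of Theorem \ref{thm_schr}}

Let $\lambda(C,t)$ be the bottom of the spectrum of $C\Delta+g_t$, and let $c$ be as in Lemma \ref{lem_key}. We claim that for $C\geq1$ and $|t-t'|\leq c/(4K)$,
\begin{equation}\label{eq_step}
\lambda(C,t)\geq0\quad\Longrightarrow\quad\lambda(2C,t')\geq0.
\end{equation}
Put $\lambda:=\lambda(2C,t')$ and suppose that $\lambda<0$. As $|g_t-g_{t'}|\leq c/4$, we have $\lambda\geq-c/4$. The operator $2C\Delta+g_{t'}$ is essentially self-adjoint, so there are $\psi_j\in\mathcal C_c^\infty(W)$ with $\|\psi_j\|=1$ and $\|(2C\Delta+g_{t'}-\lambda)\psi_j\|\to0$. For large $j$, Lemma \ref{lem_key} gives $2C\|d\psi_j\|^2\geq c$. Hence
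\[
\langle(2C\Delta+g_{t'})\psi_j,\psi_j\rangle\geq C\|d\psi_j\|^2+\lambda(C,t)-\frac c4\geq\frac c4.
\]
The left-hand side tends to $\lambda<0$. This contradiction proves (\ref{eq_step}).

Since $g_T\geq0$, we have $\lambda(1,T)\geq0$. After $J:=\lceil4K^2/c\rceil$ applications of (\ref{eq_step}), we get $\lambda(2^J,t_0)\geq0$. As $J\leq K^A$, the theorem follows. \qed

\section{Spectral positivity of characteristic forms}\label{sect_schur}

In Section \ref{sect_proofs}, we deduce the results of the first part from one statement about twisted curvature tensors. That statement is proved in Section \ref{sect_top}, using a pushforward identity from Section \ref{sect_push}.

\subsection{Schur forms, proofs of Theorems \ref{thm_main}, \ref{thm_ample} and Corollary \ref{cor_main}}\label{sect_proofs}

We refer to \cite[\S6.2]{La} for $\mathbb Q$-twisted vector bundles.

\begin{prop}\label{prop_tw}
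Let $X$ be an $n$-dimensional manifold admitting a complete Kähler metric, and let $(E,h)$ have rank $r$. Let $\theta,\omega$ be closed real $(1,1)$-forms, and $\Theta:=\Theta(E)+\theta$. Assume one of the following.

a) We have $0\leq\Theta\leq\omega$.

b) The data $(E,h,\theta,\omega)$ are pulled back by a holomorphic map from a projective manifold $M$, on which $\omega$ is Kähler, the class of $\theta$ is rational, and $E\langle\theta\rangle$ is nef.

Then for any $a\in\Lambda(n,r)$, $\epsilon\in(0,1]$ and $\chi\in\mathcal C_c^\infty(X)$,
\[
\int_X\chi^2P_a(\Theta)\geq-\epsilon\int_X\chi^2\omega^n-C\,\En_\omega(\chi).
\]
In case a), one can take $C=\exp(A\epsilon^{-A})$. In case b), $C$ depends only on $n$, $\epsilon$ and the data on $M$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A non-negative Hermitian matrix is bounded by its trace, so $0\leq\Theta(E)\leq\omega$. Hence (\ref{eq_main}) is Proposition \ref{prop_tw}a) for $\theta=0$.

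For (\ref{eq_strict}), put $\Theta':=\Theta(E)-\delta\omega$. By \cite[I.3, Example 10]{Ma},
\[
P_a(E,h)=\sum_{b\subset a}d_{ab}\,P_b(\Theta')\wedge(\delta\omega)^{n-|b|},
\]
where $d_{ab}$ are non-negative integers depending only on $a,b,r$, and $d_{a\emptyset}\geq1$. We have $\delta\omega=\frac{\delta}{1-r\delta}c_1(\Theta')$ and $0<\frac{\delta}{1-r\delta}\leq1$. So Pieri's rule gives
\begin{equation}\label{eq_twist}
P_a(E,h)=\delta^n\omega^n+\sum_{b\in\Lambda(n,r)}q_bP_b(\Theta'),\qquad0\leq q_b\leq A.
\end{equation}
Since $0\leq\Theta'\leq\omega$, we may apply Proposition \ref{prop_tw}a) to each $P_b(\Theta')$. We conclude by taking for $\epsilon$ a small multiple of $\delta^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ample}]
For a smooth $(2n-1)$-form $\sigma$ on $M$, the form $f^*\sigma$ vanishes where $f$ is not an immersion, and it is bounded with respect to $f^*\omega$ elsewhere. By Stokes' formula and the Cauchy-Schwarz inequality,
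\begin{equation}\label{eq_cs}
\Big|\int_X\chi^2f^*d\sigma\Big|\leq C_\sigma\Big(\int_X\chi^2f^*\omega^n\Big)^{1/2}\En_{f^*\omega}(\chi)^{1/2}.
\end{equation}
So the statement does not depend on the representative $\gamma$. It does not depend on $\omega$ either. As $\det E$ is ample, we may assume that $\omega=c_1(E,h)$ and $\gamma=P_a(E,h)$ for some metric $h$. For a small rational $\delta>0$, the twisted bundle $E\langle-\delta\omega\rangle$ is ample. The theorem now follows from the algebraic identity (\ref{eq_twist}) and Proposition \ref{prop_tw}b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
a) We integrate against the normalized volume. Put $q:=P_a(E,h)/\omega^n-\delta^n/2$, so that $|q|\leq A$. Let $S:=\{e^{-s\Delta}q\leq-\delta^n/4\}$ and $w:=e^{-s\Delta}1_S\geq0$. The spectral theorem gives $\|dw\|^2\leq s^{-1}$. For $\chi:=(w+s^{-1/2})^{1/2}$, we get $\|d\chi\|^2\leq s^{-1/2}$. Then (\ref{eq_strict}) yields
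\[
-C(n,r,\delta)s^{-1/2}\leq\int\chi^2q\leq-\frac{\delta^n}{4}{\rm vol}(S)+As^{-1/2}.
\]

b) The bundle $T^*X$ is Griffiths non-negative, and its Chern forms are bounded. By completeness, there are compactly supported $0\leq\chi_j\leq1$ with $\chi_j\to1$ and $\sup|d\chi_j|\to0$. As the volume is finite, $\En_\omega(\chi_j)\to0$. We apply (\ref{eq_main}) to $\chi_j$, and let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{A pushforward identity}\label{sect_push}

We need a version of the Kempf-Laksov formula \cite{KL} with smooth fibers; compare \cite[\S3]{Fi}. Fix $a\in\Lambda(n,r)$ and a flag $V_1\subset\dots\subset V_n$ in a Hermitian vector space, with $\dim V_i=r+i-a_i$. Let $Z$ be the manifold of flags $U_1\subset\dots\subset U_n$ with $U_i\subset V_i$ and $\dim U_i=i$. It is a tower of projective bundles $\PP(V_i/U_{i-1})$, so
\[
\dim Z=\sum_i(r-a_i)=nr-n.
\]
Let $U:=U_n$ be the tautological bundle with the induced metric. Then $\Theta(U^*)\geq0$. We fix a real-analytic Kähler form $\omega_Z\geq\Theta(U^*)$.

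\begin{lem}\label{lem_kl}
For $\Theta$ as in Proposition \ref{prop_tw}, integration along the fibers of $X\times Z\to X$ gives
\[
\int_Z\det\big(\Theta(U^*)\otimes1+1\otimes\Theta\big)=P_a(\Theta).
\]
\end{lem}

\begin{proof}
The determinant is a universal polynomial in the forms $c_k(\Theta)$ and the Chern forms of $U^*$. So the integral can be computed in the cohomology of $Z$. There the determinant equals $\prod_{i=1}^n\sum_kc_k(\Theta)x_i^{r-k}$, where $x_i:=-c_1(U_i/U_{i-1})$.

Since $c(V_i/U_{i-1})^{-1}=\prod_{j<i}(1-x_j)$, the pushforward along $\PP(V_i/U_{i-1})$ sends a polynomial $p(x_i)$ to the coefficient of $x_i^{r-a_i}$ in $p(x_i)\prod_{j<i}(1-x_j/x_i)$. By the Vandermonde identity, the integral is therefore the coefficient of $\prod_ix_i^{r-a_i}$ in
\[
\det\big(x_i^{j-i}\big)_{i,j=1}^n\cdot\prod_{i=1}^n\sum_kc_k(\Theta)x_i^{r-k}.
\]
This coefficient is $\det(c_{a_i-i+j}(\Theta))$.
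\end{proof}

\subsection{The top Chern form, a proof of Proposition \ref{prop_tw}}\label{sect_top}

Let $\widehat\omega$ be a complete Kähler form on $X$, and put $\omega_\nu:=\omega+\nu\widehat\omega$ for $\nu>0$. No constant below depends on $X$ or $\nu$. We set
\[
W:=X\times Z,\qquad\kappa:=\omega_\nu+\omega_Z,\qquad F:=U^*\otimes E,\qquad m:=nr.
\]
Then $(W,\kappa)$ is complete, and $\dim W={\rm rk}\,F=m$. Define
\[
\Theta_t:=\Theta(F)+\theta+t\kappa,\qquad g_t\,dv:=\det\Theta_t.
\]
In both cases a) and b), the tensor $\Theta_0$ is bounded with respect to $\kappa$. Hence $g_t$ is a polynomial in $t$ with bounded coefficients and leading term $m!\,t^m$. So $g_T\geq0$ for some constant $T>1$, and $g_t$ is uniformly Lipschitz in $t\in[0,T]$. We fix $t_0\in(0,1]$ and show that $g_t$ is admissible for $t\in[t_0,T]$.

Let $\pi:Y\to W$ be the bundle of one-dimensional quotients of $F$, with the tautological sequence
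\[
0\to S\to\pi^*F\to\mathcal O(1)\to0
\]
and the induced metrics. Put
\[
\xi_t:=\Theta(\mathcal O(1))+\theta+t\kappa,\qquad\alpha_t:=\det\big(\Theta(S)+\theta+t\kappa\big).
\]
These forms are closed, and $\pi_*\alpha_t=(-1)^{m-1}$. In the orthogonal splitting $\pi^*F=S\oplus\mathcal O(1)$, the Chern connection is $\nabla+\Gamma$. Here $\nabla$ is the sum of the Chern connections of the summands, and $\Gamma$ is off-diagonal. Splitting $\Theta_t$ into its diagonal and off-diagonal blocks, we have
\begin{equation}\label{eq_path}
\Theta_{t,s}:=\frac{\imun}{2\pi}(\nabla+s\Gamma)^2+\theta+t\kappa
=\Theta_t^{\rm diag}+s\,\Theta_t^{\rm off}-(1-s^2)\frac{\imun}{2\pi}\Gamma\wedge\Gamma.
\end{equation}
Let ${\rm D}$ be the mixed discriminant, that is, the polarization of the determinant. Put
\[
\tau_t:=-m\int_0^1{\rm D}\Big(\frac{\imun}{2\pi}\Gamma,\Theta_{t,s},\dots,\Theta_{t,s}\Big)ds.
\]
The Bianchi identity gives $d\tau_t=\det\Theta_{t,0}-\det\Theta_{t,1}$. In other words,
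\[
\xi_t\wedge\alpha_t=\pi^*(g_t\,dv)+d\tau_t.
\]
This is (\ref{eq_adm1}). It remains to obtain the bounds (\ref{eq_adm2}).

\emph{Case a).} The Chern connection of $F$ splits $TY$ into horizontal and vertical parts. The form $\Gamma$ vanishes on horizontal vectors. On the fibers, it is given by the second fundamental form of the tautological sequence over $\PP^{m-1}$. In this splitting, $\xi_t=\langle\Theta_te,e\rangle+\omega_{FS}$, where $e$ is a unit vector orthogonal to $S$ and $\omega_{FS}$ is the fiberwise Fubini-Study form. Since $0\leq\Theta_0\leq\kappa$, we get
\[
t_0\kappa+\omega_{FS}\leq\xi_t\leq(T+1)\kappa+\omega_{FS}.
\]
By (\ref{eq_path}), the forms $\alpha_t$ and $\tau_t$ have norm at most $A$ for the Hermitian metric $\kappa+\omega_{FS}$. So $g_t$ is $K$-admissible with $K=At_0^{-A}$.

\emph{Case b).} Now $Y$ is the pullback of the corresponding bundle $Y_M\to M\times Z$. Let $\kappa_M:=\omega+\omega_Z$ on $M\times Z$. There, $F\langle\theta\rangle$ is a quotient of a sum of copies of $E\langle\theta\rangle$. Hence the class of $\xi_0$ on $Y_M$ is nef, and it is also relatively ample. So there is a $1$-form $\sigma$ on $Y_M$ such that $\xi':=\xi_0+\frac{t_0}{2}\kappa_M+d\sigma$ is Kähler.

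We replace $\xi_t$ by $\xi:=\xi_t+d\sigma$ and $\tau_t$ by $\tau:=\tau_t+\sigma\wedge\alpha_t$, which preserves (\ref{eq_adm1}). As $0\le\kappa_M\leq\kappa$ on $W$, we have on $Y$
\[
\xi'+\tfrac{t_0}{2}\kappa\leq\xi\leq\xi'+T\kappa.
\]
The pullback of $\xi'$ is non-negative, and it is positive along the fibers. So $\xi$ is Kähler and $\pi^*\kappa\leq\frac2{t_0}\xi$. The forms $\alpha_t,\tau$ are polynomials in $t\kappa$ whose coefficients are pullbacks of fixed forms on the compact manifold $Y_M$. Hence they are bounded with respect to $\xi$. Finally, $\pi_*(\xi'+T\kappa)^{2m-1}$ is a polynomial in $\kappa$ whose coefficients are pullbacks of fixed forms on $M\times Z$, so it is bounded by a multiple of $dv$. Thus $g_t$ is $K$-admissible, with $K$ depending only on $n$, $t_0$ and the data on $M$.

In both cases, we apply Theorem \ref{thm_schr} to the pullback $\psi$ of $\chi$. We have $\|d\psi\|^2\leq A\,\En_{\omega_\nu}(\chi)$. By Lemma \ref{lem_kl},
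\[
\int_Zg_{t_0}\,dv\leq P_a(\Theta)+C_1t_0\,\omega_\nu^n,
\]
where $C_1\geq1$ depends only on $n,r$ in case a), and on $n$ and the data on $M$ in case b). We take $t_0:=\epsilon/C_1$ and let $\nu\to0$. \qed

\section{Pointwise positivity up to a universal exact form}\label{sect_point}

In Section \ref{sect_germs}, we prove Theorem \ref{thm_point} by running the preceding argument on a space of germs of metrics. We then conclude by a Hahn-Banach argument in the manner of Sullivan \cite{Su}. Section \ref{sect_rigid} treats Proposition \ref{prop_rigid}.

\subsection{Measures on the space of germs, a proof of Theorem \ref{thm_point}}\label{sect_germs}

Let $\Kc$ be the set of Hermitian matrix power series $h=\sum h_{IJ}z^I\overline z^J$ which satisfy the conditions of $(B,N)$-boundedness, in the given coordinates and frame, for every $N$. It is compact for the convergence of coefficients. We may assume that it is non-empty. Choose $\delta\in(0,\frac1{2r}]$ such that $\Theta(E)>\delta c_1(E,h)$ at the origin for all $h\in\Kc$.

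Consider all real-analytic $(E,h)$ of rank $r$ over $n$-dimensional manifolds $X$ which satisfy $\Theta(E)>\delta\omega$, where $\omega:=c_1(E,h)$. Taking the trace shows that $\omega$ is Kähler. To each of them, attach $W$ and $Y$ as in Section \ref{sect_top}. A holomorphic frame of $E$ identifies $W$ and $Y$ locally with products of $X$ by fixed compact manifolds.

A \emph{natural form} on $X$, $W$ or $Y$ is a form attached to each such $(E,h)$, subject to two conditions. First, it is compatible with restrictions and isomorphisms. Second, in coordinates and a frame, its value at $(z,y)$ is a fixed real-analytic function of the fiber point $y$ and of a finite jet of $h$ at $z$. Natural forms are stable under $\wedge$, $d$, pullbacks, fiber integration, and the Hodge star of a natural Kähler form. For $\theta:=-\delta\omega$ and $\kappa:=\omega+\omega_Z$, the objects $g_t,\xi_t,\alpha_t,\tau_t$ of Section \ref{sect_top} are natural.

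Let $\sigma$ be a natural form of top degree. We push it forward to $X$, divide by $\omega^n$ and evaluate at the origin. This gives a continuous function $[\sigma]$ on $\Kc$. For a probability measure $\mu$ on $\Kc$, put $\int_\mu\sigma:=\int_{\Kc}[\sigma]\,d\mu$. We call $\mu$ \emph{closed} if $\int_\mu d\eta=0$ for all natural $(2n-1)$-forms $\eta$ on $X$. Fiber integration commutes with $d$, so Stokes' formula then holds for $\int_\mu$ on $W$ and $Y$ as well.

Fix a closed $\mu$ and a natural Kähler form on $W$ or $Y$. Endow natural forms with the scalar product $\int_\mu\sigma\wedge{*}\sigma'$, divide by the null vectors and complete. By Stokes' formula, $\Delta$ is symmetric and non-negative. It preserves null vectors, since $\|\Delta\sigma\|^2=\langle\sigma,\Delta^2\sigma\rangle$.

\begin{lem}\label{lem_sa}
The operator $\Delta$ is essentially self-adjoint on natural forms.
\end{lem}

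\begin{proof}
Fix a natural form $\sigma$. For $h\in\Kc$, the series $\sum h_{IJ}z^Iw^J$ converges on the polydisc of radius $1/B$. Its jet of any fixed order at $(z,w)$ tends to the jet at the origin as $(z,w)\to0$, uniformly in $h$. The coefficients of $\sigma$ and $\Delta$ are real-analytic functions of a finite jet and of the fiber point. Over the origin, both range in compact sets.

It follows that, in a finite atlas of the fiber, these coefficients extend holomorphically to a complex polydisc of fixed radius $\rho$ around each point $(0,y)$, with bounds independent of $h$ and $y$. Cauchy's inequalities on $k$ nested polydiscs give $|\Delta^k\sigma|\leq C(Ck/\rho)^{2k}$ over the origin. Hence
\[
\|\Delta^k\sigma\|\leq C_\sigma^{k+1}(2k)!.
\]
So every natural form is a semianalytic vector. By Nussbaum's theorem \cite[Theorem X.40]{RS}, a semibounded symmetric operator with a dense set of semianalytic vectors is essentially self-adjoint.
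\end{proof}

\begin{lem}\label{lem_mu}
For any closed $\mu$, we have $\int_\mu P_a(E,h)\geq\delta^n/2$.
\end{lem}

\begin{proof}
In Section \ref{sect_lef}, replace compactly supported forms by natural forms, and integration by $\int_\mu$. Apart from pointwise identities and bounds, the proofs there use only the positivity of the integral, its compatibility with $\pi_*$, Stokes' formula and essential self-adjointness. All of these hold for $\int_\mu$, the last one by Lemma \ref{lem_sa}. So Theorem \ref{thm_schr} holds for natural $\psi$, provided that the forms in Definition \ref{def_adm} are natural.

The verification of admissibility in Section \ref{sect_top}, case a), and Lemma \ref{lem_kl} are pointwise over $X$. They apply to $\Theta'=\Theta(E)-\delta\omega$ with $\nu=0$, as $\omega$ is Kähler. Taking $\psi=1$ and letting $t_0\to0$, we get $\int_\mu P_b(\Theta')\geq0$ for every $b\in\Lambda(n,r)$. We conclude by (\ref{eq_twist}).
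\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_point}]
The functions $[P_a(E,h)+d\eta]$, for $\eta$ natural, form an affine subspace of $\mathcal C^0(\Kc)$. Suppose that it misses the open cone of positive functions. By the Hahn-Banach theorem, there is a probability measure $\mu$ with $\int_\mu(P_a(E,h)+d\eta)\leq0$ for all $\eta$. By linearity in $\eta$, the measure $\mu$ is closed. This contradicts Lemma \ref{lem_mu}. Hence $[P_a(E,h)+d\eta]\geq2c$ on $\Kc$, for some natural $\eta$ and some $c>0$.

We now make $\eta$ polynomial. Unitary frames of $T_xX$ and $E_x$ determine normal coordinates for $\omega$ and a normal frame for $h$. In them, each Taylor coefficient of $h$ and of the potential of $\omega$ which is not fixed by the normalization is a multiple of a component of a covariant derivative of the curvatures, plus a polynomial in coefficients of lower order, cf. \cite{Gi}. By induction, the jet of $h$ is a polynomial function of the collection $\mathbf R$ of the components of the two curvature tensors and of finitely many of their covariant derivatives.

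So the components of $\eta$ in unitary frames equal $\Phi(\mathbf R)$. Here $\Phi$ is smooth near the compact set $\mathcal R$ of values taken by $\mathbf R$ at the origin, for $h\in\Kc$ and all unitary frames. We approximate $\Phi$ and its first derivatives on $\mathcal R$ by a polynomial map, and average this map over $U(n)\times U(r)$. This gives a universal form $\eta'$. The same averaging leaves $\eta$ unchanged, and $\nabla\mathbf R$ is bounded on $\Kc$. Hence $[d\eta'-d\eta]$ can be made uniformly small, and then $[P_a(E,h)+d\eta']\geq c$ on $\Kc$.

The form $P_a(E,h)+d\eta'$ depends on the jet of $h$ of some finite order $N\geq2$. If a smooth metric is $(B,N)$-bounded at $x$, then its Taylor polynomial of order $N$ belongs to $\Kc$. The inequality at $x$ follows.
\end{proof}

\subsection{Dependence on the bounds, a proof of Proposition \ref{prop_rigid}}\label{sect_rigid}

In coordinates and a frame, the density of $P_a(E,h)+d\eta$ is a smooth function $\mathcal L\geq0$ of the $N$-jet of $h$, for some $N\geq2$. By Chern-Weil theory and Stokes' formula, $\int\mathcal L$ does not change under small compactly supported variations of $h$.

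Let $\zeta$ be a real linear form, $H$ a Hermitian matrix and $\chi$ a cut-off function. Take the second variation of $\int\mathcal L$ in the direction $\chi\cos(\lambda\zeta)H$, divide by $\lambda^{2N}$ and let $\lambda\to\infty$. We find that $\mathcal L$ is affine along the direction $\zeta^{\otimes N}\otimes H$ in the space of derivatives of order $N$. These directions span that space. If $N\geq3$, Griffiths positivity does not constrain these derivatives. A non-negative affine function on a line is constant, so $\mathcal L$ does not depend on them. By induction, we may take $N=2$.

Using normal frames, we see that $\mathcal L$ is a function of the curvature $\Theta$, defined on the convex cone of Griffiths positive tensors. It is affine along a spanning set of directions, so it is a polynomial. Thus $d\eta=Q(\Theta)$ for a polynomial map $Q$ with values in $(n,n)$-forms, equivariant under $GL_n(\mathbb C)\times U(r)$.

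Equivariance under homotheties shows that $Q$ is homogeneous of degree $n$. Equivariance under $GL_n(\mathbb C)$ then shows that its polarization is alternating in the $n$ holomorphic and in the $n$ antiholomorphic form indices. Hence $Q$ is the Chern-Weil form of an invariant polynomial $q$ on $r\times r$ matrices. For $E=\bigoplus\mathcal O_{\PP^n}(d_i)$ with $d_i\geq1$, we get
\[
q\big({\rm diag}(d_1,\dots,d_r)\big)=\int_{\PP^n}d\eta=0.
\]
Therefore $q=0$, and so $d\eta=0$. \qed

\end{document}
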